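# Runaway and Threshold Vacua in $\mathcal N=2$ Gauged Linear Quantum Mechanics with Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what becomes of the supersymmetric ground states of a one-dimensional $\mathcal N=2$ $U(1)$ gauged linear sigma model with compact vacuum locus as the Fayet–Iliopoulos parameter tends to zero. The chiral multiplets may carry non-zero charges of either sign, and we treat the full Hamiltonian at finite gauge coupling. A weight filtration on hypercohomology counts the vacua that escape at each end of the Coulomb branch and fixes their asymptotic wavefunctions. For positive charges this proves and refines a proposal of Wong. For charges of both signs two further behaviours occur: some vacua escape only logarithmically, and some survive as bound states on the wall.

## 1 Introduction

Gauged linear sigma models [1] translate the geometry of quotient spaces into the physics of vacua. In one dimension these vacua can leave the spectrum. When the Fayet–Iliopoulos parameter $\zeta$ reaches zero, the vector multiplet scalar $\sigma$ becomes a flat direction, and ground states may run away along it [2, 3]. Hori, Kim and Yi computed the resulting jump of the Witten index [3]. The index does not say which states leave, in which direction they go, or whether they leave in cancelling pairs.

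Wong [4] asked these finer questions for $N+1$ chiral multiplets of charge one, coupled as in [5] to a complex $\mathcal F$ of sums of line bundles on $\mathbb P^N$. In terms of the hypercohomology spectral sequence of $\mathcal F$, he proposed that $\dim E_\infty^{r,0}$ vacua of $R$-charge $r$ escape to $\sigma=-\infty$ and $\dim E_\infty^{r-N,N}$ escape to $\sigma=+\infty$. His argument uses a lowest-order effective action and its expected behaviour near $\sigma=0$. For complexes of length greater than $N$ it also assumes that the Higgs and Coulomb branch counts agree. Charges of both signs were left open. The later studies of individual Coulomb branch states that we know of [6, 7] are likewise perturbative.

An effective action is hard to justify here. At $|\sigma|\sim1/\zeta$, a potential of degree $d$ splits the matter ground states by energies of order $\zeta^d$, while the motion of $\sigma$ has energies of order $\zeta^2$. For $d\ge2$ these scales are not separated in the way a Born–Oppenheimer argument requires.

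In this article we solve the problem without that approximation, for charges of either sign. We prove three things.

- For every gauge coupling and every $\zeta\neq0$, the vacua are exactly the hypercohomology of the Higgs branch.
- The vacua that escape are labelled by an integer weight $\nu\ge-1$ and counted by an explicit filtration. For $\nu\ge0$, the variable $2\zeta|\sigma|$ has a limiting Gamma distribution of shape $\nu+1$.
- All other vacua stay localised and give normalisable ground states at $\zeta=0$. For positive charges there are none of these, and Wong's count follows.

Several ingredients are borrowed. The profiles $|\sigma|^{\nu/2}e^{-\zeta|\sigma|}$ were found in the Born–Oppenheimer approximation in [3]. Our task is to decide which of them occur in the interacting theory and to control the error. The supercharge is a Witten deformation [8], and related deformations compute the cohomology of quotients of compact Kähler manifolds [9]. Local cohomology along the unstable locus is a standard tool in geometric invariant theory [10]. We also use the homological perturbation lemma [11], Agmon's method for decay estimates [12], and the Prager–Synge comparison of a closed with a co-closed trial state [13].

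Section 2 defines the models and counts their vacua. Section 3 follows these vacua towards the wall, with the main theorem in Section 3.5 and examples in Section 3.6. Section 4 discusses what remains open.

## 2 Vacua at Finite Coupling: The Higgs Branch

### 2.1 The Models and their Supercharge

Let $V=\mathbb C^n$ be spanned by chiral fields $\phi_i$ of non-zero integer charges $q_i$. We write $x$ for the $n_+$ fields of positive charge and $y$ for the $n_-$ fields of negative charge, and set $\mu=\sum q_i|\phi_i|^2$.

The Chan–Paton space $\mathcal V=\oplus_p\mathcal V^p$ is finite-dimensional, with an orthonormal basis of vectors carrying Wilson charges $k\in\mathbb Z$. The interaction is a gauge-covariant polynomial map $f(\phi):\mathcal V^p\to\mathcal V^{p+1}$ with $f^2=0$. Fermi multiplets with $E$-terms are a special case [3, 5].

Reversing the signs of $q_i,k,\sigma,\zeta$ preserves this setup, so we take $\zeta>0$. The Higgs branch is the orbifold $X=\{x\neq0\}/\mathbb C^*$. On it, $(\mathcal V,f)$ defines a complex $\mathcal F$ of sums of line bundles $\mathcal O(k)$.

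States are gauge-invariant $L^2$ sections of $\Lambda(d\sigma,d\bar\phi_i)\otimes\mathcal V$ over $\mathbb R\times V$. Here $d\bar\phi_i$ is the fermion $\bar\psi_i$ and $d\sigma$ is proportional to the gaugino, with $|d\bar\phi_i|^2=1$ and $|d\sigma|^2=e^2/2$. The map $f$ anticommutes with both. The $R$-charge $r$ is the total degree minus one. The supercharge is

$$
Q_\zeta=e^{W}De^{-W},\qquad D=\bar\partial+d_\sigma+f,\qquad W=\sigma(\mu-\zeta).
$$

Expanding $H=\{Q_\zeta,Q_\zeta^\dagger\}$ gives

$$
H=-\tfrac{e^2}{2}\partial_\sigma^2+\tfrac{e^2}{2}(\mu-\zeta)^2-\sum\partial_i\bar\partial_i+\sigma^2\sum q_i^2|\phi_i|^2+\{f,f^\dagger\}+\dots,
$$

where the dots are the fermion mass, Wilson line and Yukawa terms. This is the Hamiltonian of [3, 4]. The rescaling $(\phi,\sigma,\zeta)\to(t\phi,t^{-2}\sigma,t^2\zeta)$ changes only $e$ and the coefficients of $f$, so we set $e^2=2$.

We give $Q_\zeta$ and $Q_\zeta^\dagger$ their maximal domains. By cutting off and mollifying, smooth compactly supported states are a core for both. Vacua are the states killed by both operators, and $\mathcal H_0^r(\zeta)$ denotes those of $R$-charge $r$.

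Our only hypothesis is that the potential confines the directions left flat by the D-term. We require $c,R>0$ such that

$$
\{f,f^\dagger\}\ \ge\ c\,(1+|\partial f|)\qquad\text{whenever}\quad|\phi|\ge R,\quad|\mu|\le c|\phi|^2. \tag{C}
$$

**If all charges have the same sign, (C) is vacuous.** It also holds for Fermi multiplets whose potentials are homogeneous of equal degree and have no common zero on $\mu=0$ except the origin. Under (C), the cohomology sheaves of $\mathcal F$ have compact support. Hence $\mathbb H^r(X,\mathcal F)$ is finite-dimensional and equals its compactly supported version.

The *dual model* is built from $\mathcal F'=\mathcal F^\vee\otimes K_X$, and its objects carry a prime. It also satisfies (C). The Hodge star followed by $\sigma\to-\sigma$ is an antiunitary map $\mathsf C$ between the two Hilbert spaces. It turns $Q_\zeta^\dagger$ into $\pm Q'_\zeta$ and $r$ into $n-1-r$. It therefore suffices to study one end of the Coulomb branch.

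### 2.2 Localising the Supercharge

**Lemma 1.** *(a) The $Q_\zeta$-cohomology is unchanged if we restrict to states whose support in $\phi$ is a compact subset of $\Sigma=\{|\mu-\zeta|<\zeta/2\}$.*

*(b) For each $m$ there is a constant $C_m$ such that $\||\phi|^m\Psi\|\le C_m\|\Psi\|$ for all vacua with $0<\zeta\le1$.*

*Proof.* On the regions $\pm(\mu-\zeta)>0$ define

$$
(K_\pm\Psi)(\sigma)=\int_{\pm\infty}^\sigma e^{(\sigma-\tau)(\mu-\zeta)}\,\partial_\sigma\lrcorner\,\Psi(\tau)\,d\tau .
$$

These convolutions have norm at most $|\mu-\zeta|^{-1}$ and satisfy $\{Q_\zeta,K_\pm\}=1$.

On the region in (C), put $\kappa=f^\dagger\{f,f^\dagger\}^{-1}$, so that $\{f,\kappa\}=1$. By (C), both $\kappa$ and $\{\bar\partial,\kappa\}$ are bounded. The latter is nilpotent and commutes with $D$. Thus $K_\infty=\kappa(1+\{\bar\partial,\kappa\})^{-1}$ is bounded and satisfies $\{Q_\zeta,K_\infty\}=1$ there.

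Let $\chi_\infty$ be a product of smooth cutoffs in $|\phi|$ and $\mu/|\phi|^2$. Choose it supported in the region (C), and equal to one where $|\phi|\ge2R$ and $|\mu|\le c|\phi|^2/2$. Let $\chi_\pm$ be $1-\chi_\infty$ times a step in $\pm(\mu-\zeta)$ that rises between $\zeta/4$ and $\zeta/3$. These three functions have bounded gradients, and their sum is one outside a compact subset of $\Sigma$.

With $K=\sum\chi_jK_j$, consider the bounded chain map

$$
\Theta=1-\{Q_\zeta,K\}=1-\sum\chi_j-\sum\bar\partial\chi_j\wedge K_j .
$$

It acts pointwise in $\phi$, and outside that compact set it raises the $\bar\psi$ number. So $\Theta^{n+1}$ vanishes there. Moreover

$$
1-\Theta^{n+1}=\{Q_\zeta,\tilde K\},\qquad\tilde K=K(1+\Theta+\dots+\Theta^n),
$$

and $\tilde K$ does not enlarge supports in $\phi$. This proves (a).

For some $R_1$, the operator $\tilde K$ is bounded on $|\phi|\ge R_1$ uniformly in $\zeta\le1$, and $\{Q_\zeta,\tilde K\}=1$ there. States $w$ supported in this region therefore obey $\|w\|\le C(\|Q_\zeta w\|+\|Q_\zeta^\dagger w\|)$.

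Take $w=g\Psi$, with $g(|\phi|)$ bounded, Lipschitz and zero for $|\phi|\le R_1$. This gives $\|g\Psi\|\le C\||\nabla g|\Psi\|$. Choosing $g=\min\{(|\phi|-R_1)_+^m,M\}$, letting $M\to\infty$ and inducting on $m$ proves (b). ∎

### 2.3 Counting the Vacua

**Theorem 1.** *For every $e>0$ and $\zeta>0$, we have $\mathcal H_0^r(\zeta)\cong\mathbb H^r(X,\mathcal F)$, and the rest of the spectrum is separated from zero.*

*Proof.* Put $t=\mu-\zeta$. Along each $\mathbb C^*$-orbit, $\mu$ is strictly increasing in the modulus of the group element. So $\Sigma/U(1)=X\times\{|t|<\zeta/2\}$.

An invariant form over $\Sigma$ is uniquely a combination of $1,\bar\partial\mu,d\sigma,\bar\partial\mu\wedge d\sigma$ whose coefficients are $(t,\sigma)$-dependent forms on $X$. Identifying $\bar\partial\mu$ with $dt$ gives

$$
Q_\zeta=(\bar\partial_X+f)+e^{\sigma t}\,d_{\mathbb R^2}\,e^{-\sigma t}.
$$

Over compact subsets of $\Sigma$, the norm is equivalent to the product norm.

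Now consider this operator on all of $X\times\mathbb R^2$, acting on $L^2$ states with compact support in $X$. The proof of Lemma 1(a), using only $K_\pm$, shows that its cohomology is computed by the same subcomplex over $\Sigma$.

The second summand is the Witten differential of the quadratic function $\sigma t$. Its Laplacian is a harmonic oscillator with a single zero mode, of degree one [8]. Its bounded Green operator contracts the complex onto the compactly supported $L^2$ Dolbeault complex of $\mathcal F$, shifted by one degree. By the local $L^2$ Dolbeault lemma, this complex computes $\mathbb H^\bullet(X,\mathcal F)$.

The cohomology is thus finite-dimensional, so $Q_\zeta$ has closed range. The Hodge decomposition and the gap follow [14]. ∎

If $n_+=0$, then $X$ is empty and there are no vacua. From now on $n_+\geq1$.

We will need explicit representatives. Let $\omega$ be a smooth compactly supported cocycle on $X$, regarded as an equivariant form on $\{x\neq0\}$. Let $\theta(\mu)$ rise from $0$ to $1$ inside $(0,\zeta)$, and let $\vartheta(\sigma)$ rise from $0$ to $1$ inside $(-2,-1)$. Set

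$$
T\omega=e^WD\big(\theta(\mu)\vartheta(\sigma)\,\omega\big).
$$

This state is closed and normalisable. The term with $\bar\partial\theta$ has compact support in $\phi$ and decays exponentially as $\sigma\to+\infty$. The term with $d\vartheta$ has Gaussian decay in $x$ and bounded support in $y$.

For a cocycle $\omega'$ of $\mathcal F'$, the state $T^*\omega'=\mathsf C^{-1}T'\omega'$ is co-closed. It vanishes for $\sigma\ge2$ and has compact support in $\phi$ for $\sigma<1$. Integrating over $\sigma$ gives

$$
\langle T^*\omega',T\omega\rangle=\pm\int_V\bar\partial\theta\wedge\omega\wedge\omega' . \tag{1}
$$

Up to a non-zero constant this is the Serre pairing, which is perfect. Hence $T$ is injective on cohomology, and bijective by Theorem 1. We use $T$ to identify $\mathcal H_0(\zeta)$ with $\mathbb H(X,\mathcal F)$. The class of any closed state can then be read off from its pairings with the states $T^*\omega'$.

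## 3 Vacua near the Wall: The Coulomb Branch

We work at the negative end and put $s=-\sigma$. Then $Q_\zeta=e^{\zeta s}Q_0e^{-\zeta s}$, where $Q_0$ is the supercharge at $\zeta=0$. Throughout, $\zeta\le1$, and constants $C$ do not depend on $\zeta$.

### 3.1 The Matter Sector and its Weights

Let $A$ be the span of the gauge-invariant residue currents

$$
a=x^m\;\bar\partial y_1^{-b_1}\wedge\dots\wedge\bar\partial y_{n_-}^{-b_{n_-}}\otimes v,\qquad m_i\ge0,\quad b_i\ge1,
$$

where $v\in\mathcal V^p$ is a basis vector of charge $k$. The Gauss law reads $\sum q_im_i+\sum|q_i|b_i=k$, so $A$ is finite-dimensional.

Multiplication by $y_i$ lowers $b_i$ by one, and gives zero if $b_i=1$. Thus $(A,f)$ is a complex, in which $a$ has degree $p+n_-$. It computes the invariant local cohomology along $y=0$. Define the *weight* of $a$ by

$$
\nu=|m|+n_+-|b| .
$$

We write $a_\nu$ for the weight-$\nu$ component of a general element. A monomial of degree $d$ raises the weight by $d$, so each $A_{\ge\nu}$ is a subcomplex.

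Restricting currents to $X$ gives a map $j:H^r(A)\to\mathbb H^r(X,\mathcal F)$. The filtration that governs the wall is

$$
F^r_\nu=j\big(H^r(A_{\ge\nu})\big)\subset\mathbb H^r(X,\mathcal F). \tag{2}
$$

It is purely algebraic.

To see its physical meaning, split the supercharge as

$$
Q_0=Q_{\rm osc}+\delta,\qquad Q_{\rm osc}=\bar\partial+s\,\bar\partial\mu,\qquad\delta=ds\,(\partial_s+\mu)+f .
$$

The angular momentum term in $H_{\rm osc}=\{Q_{\rm osc},Q_{\rm osc}^\dagger\}$ is fixed by the Gauss law. On invariant states with $s>0$, $H_{\rm osc}$ is therefore a non-degenerate harmonic oscillator plus a constant matrix. Its spectrum lies in $2s\,\mathbb Z_{\ge0}$.

Let $\Pi$ be the projector onto its kernel, and put $\iota a=\Pi(e^{-s\mu}a)$. Evaluating the residues gives, up to non-zero constants independent of $s$,

$$
\iota a=s^{|b|}\,x^m\prod_i\bar y_i^{\,b_i-1}d\bar y_i\;e^{-s\sum|q_i||\phi_i|^2}\otimes v .
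$$

These are precisely the oscillator ground states. So $\iota$ identifies $A$ with the kernel and induces the norm

$$
|a|_s^2=\sum_\nu s^{-\nu}|a_\nu|^2 ,\qquad|\cdot|:=|\cdot|_1 .
$$

We use $|\cdot|_s$ for the dual norm as well. With this norm, $\pi=\iota^\dagger=\iota^{-1}\Pi$.

### 3.2 Eliminating the Massive Modes Exactly

The effective complex consists of $A$-valued forms $u=u_0+ds\,u_1$ on $s>0$, with differential

$$
\mathsf du=fu_0+ds\,(\partial_su_0-fu_1).
$$

**Lemma 2.** *There are maps $I,P,\mathcal G$, acting pointwise in $s>0$, such that*

$$
Q_0I=I\mathsf d,\qquad PQ_0=\mathsf dP,\qquad PI=1,\qquad1-IP=\{Q_0,\mathcal G\},\qquad P(e^{-s\mu}u)=u .
$$

*The maps $I$ and $P^\dagger$ take values in Schwartz functions of $\phi$. The maps $\mathcal G$ and $\mathcal G^\dagger$ preserve Schwartz functions and tempered currents. For $s\ge1$,*

$$
\|I-\iota\|+\|P-\pi\|\le Cs^{-1/2}. \tag{3}
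$$

*Proof.* Let $G=Q_{\rm osc}^\dagger H_{\rm osc}^{-1}(1-\Pi)$. Then $1-\iota\pi=\{Q_{\rm osc},G\}$ and $G^2=G\iota=\pi G=0$. Both $G$ and its adjoint preserve the two function spaces. Define

$$
I=(1+G\delta)^{-1}\iota,\qquad P=\pi(1+\delta G)^{-1},\qquad\mathcal G=G(1+\delta G)^{-1}.
$$

The series terminate, because $G$ lowers the $\bar\psi$ number and $\delta$ preserves it. The perturbation lemma [11] states that such maps satisfy the first four identities, with $\pi\delta I$ in place of $\mathsf d$.

Both $e^{-s\mu}u$ and the oscillator ground states have $\bar\psi$ number $n_-$. So $P(e^{-s\mu}u)=\pi(e^{-s\mu}u)=u$. Since also $Q_0e^{-s\mu}u=e^{-s\mu}\mathsf du$, we obtain $\pi\delta I=\mathsf d$.

Any term in which $\partial_s$ reaches the argument contains $G^2$, $G\iota$ or $\pi G$, and so vanishes. Hence the maps act pointwise in $s$.

Finally, pass unitarily to the variable $\sqrt s\,\phi$. Then $G$ is $s^{-1/2}$ times a fixed operator. The operator $\delta$ is $ds\,\partial_s$ plus a polynomial differential operator whose coefficients are polynomials in $s^{-1/2}$. On each normalised basis vector, $I-\iota$ and $P^\dagger-\iota$ are therefore finite sums of fixed Schwartz functions times positive powers of $s^{-1/2}$. This proves (3). ∎

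We record two consequences. First, let $a\in A$ be a cocycle and $\chi\in C_c^\infty(0,\infty)$. Then

$$
e^{\zeta s}I(\chi\,ds\,a)\quad\text{is }Q_\zeta\text{-closed, with class}\quad\pm\Big(\int\chi\,ds\Big)\,j(a). \tag{4}
$$

Indeed, by Lemma 2 this state differs from the current $e^{W}\chi\,ds\,a$ by an exact current with compact support in $s$. Pairing with $T^*\omega'$ and comparing with (1) gives the class. By approximation, (4) holds for every $\chi$ supported in $s\ge1$ for which the state is normalisable.

Second, suppose that $Q_0^\dagger w=0$. Define the $A^*$-valued *periods* $\beta_s,\gamma_s$ of $w$ by

$$
\langle w(s),Iu\rangle_{L^2(V)}=\beta_s(u_0)+\gamma_s(u_1).
$$

Pairing $w$ with $Q_0Iu=I\mathsf du$, for compactly supported $u$, gives

$$
\partial_s\gamma=\beta\circ f,\qquad\gamma\circ f=0. \tag{5}
$$

### 3.3 Runaway States

Let $\mathcal L_\nu\subset\mathcal H_0(\zeta)$ be the orthogonal complement of $F_{\nu+1}$ in $F_\nu$. Let $Z\subset A$ be the cocycles, and put

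$$
Z_\nu=Z\cap A_{\ge\nu},\qquad N_\nu=Z_\nu\cap j^{-1}F_{\nu+1}.
$$

Consider the weight-$\nu$ components of elements of $Z_\nu$. Among these, let $E_\nu$ be the orthogonal complement of the components of elements of $N_\nu$. Since $Z_{\nu+1}\subset N_\nu$, we have $E_\nu\cong F_\nu/F_{\nu+1}$. This space does not depend on $\zeta$.

For $a_\nu\in E_\nu$ define

$$
\Phi(a_\nu)=\mathbf 1_{s\ge1}\,s^\nu e^{-\zeta s}\,\iota(ds\,a_\nu),\qquad J_\nu=\int_1^\infty s^\nu e^{-2\zeta s}\,ds ,
$$

so that $\|\Phi(a_\nu)\|^2=J_\nu|a_\nu|^2$.

**Proposition 3.** *Let $\nu\ge-1$. There is a linear map $a_\nu\mapsto\Psi\in\mathcal L_\nu$ such that*

$$
\|\Psi-\Phi(a_\nu)\|^2\le C\,(1+J_{\nu-1})\,|a_\nu|^2 .
$$

*Proof.* We construct one closed and one co-closed state near $\Phi=\Phi(a_\nu)$. It suffices to treat a fixed basis of $E_\nu$.

*The closed state.* Choose $a\in Z_\nu$ with leading component $a_\nu$, and put

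$$
v=e^{\zeta s}I\big(\mathbf 1_{s\ge1}\,s^\nu e^{-2\zeta s}\,ds\,a\big).
$$

By (4), $v$ is closed and its class lies in $F_\nu$. The components of $a$ of higher weight, and the correction $I-\iota$, are each smaller by a factor $s^{-1/2}$. Hence $\|v-\Phi\|^2\le CJ_{\nu-1}$.

*The co-closed state.* The functional $z\mapsto\langle a_\nu,z_\nu\rangle$ on $Z_\nu$ vanishes on $N_\nu$. By Serre duality, it is the pairing of $j(z)$ with some cocycle $\omega'$ of $\mathcal F'$.

Form $T^*\omega'$ at $\zeta=1$ and set $w_1=e^sT^*\omega'$, so that $Q_0^\dagger w_1=0$. Let $\beta,\gamma$ be its periods. By (5), the restriction of $\gamma_s$ to $Z$ is independent of $s$. By (4), after normalising $\omega'$, it equals $z\mapsto\langle a_\nu,z_\nu\rangle$ on $Z_\nu$.

We can therefore choose $\ell\in A^*$ that agrees with $\gamma_s$ on $Z$, and with $z\mapsto\langle a_\nu,z_\nu\rangle$ on all of $A_{\ge\nu}$. It has the form $\ell=\langle\sum_{\lambda\le\nu}\ell_\lambda,\cdot\,\rangle$ with $\ell_\nu=a_\nu$. In the norm $|\cdot|_s$, the functional $u\mapsto\ell(u_1)$ is represented by

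$$
\hat\ell=ds\sum_{\lambda\le\nu}s^\lambda\ell_\lambda .
$$

Since $\gamma_1-\ell$ vanishes on $Z=\ker f$, it equals $\xi_1\circ f$ for some $\xi_1\in A^*$. Put $\xi_s=\xi_1+\int_1^s\beta$. Then (5) gives $\partial_s\xi=\beta$ and $\xi\circ f=\gamma-\ell$. In other words,

$$
I^\dagger w_1-\hat\ell=\mathsf d^\dagger\hat\xi,
$$

where $\hat\xi$ represents $u\mapsto-\xi(u_1)$. The adjoints of the identities in Lemma 2 now give

$$
w_1-P^\dagger\hat\ell=Q_0^\dagger\,\Xi,\qquad\Xi=\mathcal G^\dagger w_1+P^\dagger\hat\xi ,
$$

on $s>0$. Here $\Xi$ is smooth, Schwartz in $\phi$, and independent of $\zeta$. Define

$$
w=e^{-\zeta s}\Big(w_1-Q_0^\dagger\big((1-\vartheta)\,\Xi\big)\Big).
$$

This state is killed by $Q_\zeta^\dagger$. It vanishes for $s\le-2$, has bounded norm on $|s|\le2$, and equals $e^{-\zeta s}P^\dagger\hat\ell$ for $s\ge2$. The components $\ell_\lambda$ with $\lambda<\nu$ are smaller by a factor $s^{-1/2}$. Together with (3), this gives $\|w-\Phi\|^2\le C(1+J_{\nu-1})$.

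*Comparison.* Let $\mathcal N=\operatorname{im}Q_\zeta\oplus F_{\nu+1}$. The state $w$ is orthogonal to $\operatorname{im}Q_\zeta$. Classes in $F_{\nu+1}$ have representatives (4) with $a\in Z_{\nu+1}$ and $\chi$ supported in $s>2$. Their pairing with $w$ is proportional to $\ell(a)=0$. Hence $w\perp\mathcal N$.

The state $\Psi=v-\operatorname{pr}_{\mathcal N}v$ lies in $\mathcal L_\nu$, and

$$
\|\Psi-v\|=\|\operatorname{pr}_{\mathcal N}(v-w)\|\le\|v-w\| .
$$

The proposition follows. ∎

No lower bound on the spectral gap entered this proof. That is why the missing separation of scales does no harm. The squared relative error is

$$
\epsilon_\nu^2=\frac{1+J_{\nu-1}}{J_\nu}=\begin{cases}O(\zeta)&\nu\ge1,\\ O(\zeta\log\zeta^{-1})&\nu=0,\\ O(1/\log\zeta^{-1})&\nu=-1.\end{cases} \tag{6}
$$

For small $\zeta$, the map of Proposition 3 is therefore injective. By dimension it is onto $\mathcal L_\nu$.

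### 3.4 States that Stay

We next show that nothing else escapes at this end. Write $\rho(s)=\|\Psi(s)\|^2_{L^2(V)}$.

**Proposition 4.** *For every $M\ge3$,*

$$
\limsup_{\zeta\to0}\ \sup_\Psi\int_{M^2}^\infty\rho\,ds\le\frac{C}{\sqrt{\log M}},
$$

*where $\Psi$ runs over unit vacua orthogonal to $F_{-1}$, and $C$ does not depend on $M$.*

*Proof.* We express the probability of being far away as a boundary term, and then estimate that term.

*Step 1: the massive modes are negligible.* Write $Q_\zeta-f=Q_{\rm osc}+Q_{\rm v}$, where $Q_{\rm v}=d\sigma(\partial_\sigma-\mu+\zeta)$. The Hamiltonian of this supercharge is

$$
H_{\rm osc}+\{Q_{\rm v},Q_{\rm v}^\dagger\}+Y,
$$

where the gaugino Yukawa term obeys $|Y|\le C|\phi|$. By Lemma 1(b), the states $f\Psi$, $f^\dagger\Psi$ and $Y\Psi$ have bounded norms. Take expectation values in compactly supported cutoffs of $\Psi$ and apply Fatou's lemma. This gives

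$$
\int_0^\infty s\,\|(1-\Pi)\Psi(s)\|^2\,ds\le C .
$$

Combining this with (3), we find for $L\ge1$

$$
\int_L^\infty\rho\,ds=\int_L^\infty\langle\Psi,IP\Psi\rangle\,ds+O(L^{-1/2}).
$$

*Step 2: the boundary term.* Put $u=P(e^{-\zeta s}\Psi)$, and let $\beta,\gamma$ be the periods of $e^{\zeta s}\Psi$. Then $\mathsf du=0$, and for $s\ge1$

$$
e^{2\zeta s}|u|_s^2+e^{-2\zeta s}\big(|\beta|_s^2+|\gamma|_s^2\big)\le C\rho(s). \tag{7}
$$

By (4), orthogonality to $F_{-1}$ means that $\gamma_s$ vanishes on $Z_{-1}$.

Let $g(s)=-\int_s^\infty u_1$. For fixed $\zeta$, Young's inequality shows that $e^{\zeta s}|g|_s$ is square-integrable on $s\ge1$. The difference $u_0-fg$ is constant because $\mathsf du=0$, and it decays, so $u_0=fg$. By (5),

$$
\langle\Psi,IP\Psi\rangle=\beta(fg)+\gamma(\partial_sg)=\partial_s\big[\gamma(g)\big].
$$

The function $\gamma(g)$ is integrable by (7), so there is no contribution from infinity. Hence

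$$
\int_L^\infty\rho\,ds=-\gamma_L\big(g(L)\big)+O(L^{-1/2}). \tag{8}
$$

*Step 3: choosing $L$.* Put $\eta=(\log M)^{-1/2}$ and take $\zeta<M^{-2}$. The quantity

$$
L\rho(L)+\int_L^\infty(L/s)^{1/2}\rho(s)\,ds
$$

has integral at most $3$ against $dL/L$. It is therefore at most $3\eta^2$ for some $L\in[M,M^2]$. Fix this $L$, and write $g=g(L)$ from now on.

For a weight $\lambda\le-2$, (7) and the Cauchy–Schwarz inequality give

$$
|g_\lambda|\le C\int_L^\infty s^{\lambda/2}\rho^{1/2}\,ds\le C\eta\,L^{(\lambda+1)/2}.
$$

Together with (7) at $s=L$, this yields

$$
L|\gamma_L|_L^2+L|fg|_L^2+L^{-1}|g_{\le-2}|_L^2\le C\eta^2 . \tag{9}
$$

*Step 4: estimating the boundary term.* Consider the fixed linear map $\Lambda z=(z_{\le-2},(fz)_{\le1})$ on $A$. Since $L\ge1$, (9) implies $|\Lambda g|\le C\eta$. Choose $z$ with $\Lambda z=\Lambda g$ and $|z|\le C\eta$, and put $h=g-z$. Then $h\in A_{\ge-1}$ and $fh\in A_{\ge2}$.

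We have $L^{-\lambda-1}\le1$ for $\lambda\ge-1$, and $L^{1-\lambda}\le1$ for $\lambda\ge2$. So (9) gives

$$
L^{-1}|z|_L^2+L|fh|_L^2\le C\eta^2 .
$$

In particular $|\gamma_L(z)|\le C\eta^2$.

It remains to bound $\gamma_L(h)$. Since $\gamma$ vanishes on $Z_{-1}$, we may replace $h$ by any element of $A_{\ge-1}$ with the same image under $f$. We choose one with $|h|\le C|fh|\le C_M$, where $C_M$ may depend on $M$ but not on $\zeta$. For $L\le s\le1/\zeta$, (5) and (7) give

$$
|\gamma_L(h)|\le|\gamma_s(h)|+\int_L^s|\beta_\tau(fh)|\,d\tau\le C_M\sqrt{s\rho(s)}+C\eta .
$$

Here we used $|h|_s^2\le s|h|^2$ and $\int_L^\infty|fh|_\tau^2\,d\tau\le L|fh|_L^2$.

Some $s\in[M^2,1/\zeta]$ satisfies $s\rho(s)\le1/\log(1/\zeta M^2)$, and this tends to zero with $\zeta$. Substituting in (8) completes the proof. ∎

### 3.5 Statement of the Main Result

Define $\mathcal R_\nu=\mathsf C^{-1}\mathcal L'_\nu$. By (4), states in $\mathcal L_\nu$ have closed representatives supported in $\sigma<0$. States in any $\mathcal R_{\nu'}$ have co-closed representatives supported in $\sigma>0$. The two families are therefore orthogonal. Let $\mathcal B$ be the orthogonal complement in $\mathcal H_0(\zeta)$ of all $\mathcal L_\nu$ and $\mathcal R_\nu$ with $\nu\ge-1$.

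**Theorem 2.** *Consider a $U(1)$ model satisfying (C), at any gauge coupling. For every $\zeta>0$ there is an orthogonal decomposition*

$$
\mathbb H^r(X,\mathcal F)\cong\mathcal H_0^r(\zeta)=\bigoplus_{\nu\ge-1}\mathcal L^r_\nu\ \oplus\ \mathcal B^r\ \oplus\ \bigoplus_{\nu\ge-1}\mathcal R^r_\nu .
$$

*In terms of the filtration (2) for $\mathcal F$ and $\mathcal F'$,*

$$
\dim\mathcal L_\nu^r=\dim F_\nu^r/F_{\nu+1}^r,\qquad\dim\mathcal R_\nu^r=\dim F'^{\,n-1-r}_\nu/F'^{\,n-1-r}_{\nu+1}.
$$

*As $\zeta\to0$, the following hold.*

1. *States in $\mathcal L_\nu$ escape to $\sigma=-\infty$. Each unit vector is within $O(\epsilon_\nu)$ in norm of a unit vector $\Phi(a_\nu)$ with $a_\nu\in E_\nu$, where $\epsilon_\nu$ is given by (6).*
2. *States in $\mathcal R_\nu$ escape to $\sigma=+\infty$, and obey the same estimate after applying $\mathsf C$.*
3. *At either end, if $\nu\ge0$, the law of $t=2\zeta|\sigma|$ converges in total variation to $t^\nu e^{-t}dt/\nu!$. If $\nu=-1$, the law of $\log|\sigma|/\log\zeta^{-1}$ converges weakly to the uniform law on $[0,1]$.*
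4. *States in $\mathcal B$ do not escape. Every sequence of unit vectors in $\mathcal B$ with $\zeta\to0$ has a subsequence converging in norm to a vacuum of the $\zeta=0$ theory. That theory has at least $\dim\mathcal B^r$ normalisable vacua of $R$-charge $r$.*

*Proof.* Statements 1 and 2 are Proposition 3 for $\mathcal F$ and $\mathcal F'$. Statement 3 follows because $\sigma$ has density proportional to $|\sigma|^\nu e^{-2\zeta|\sigma|}$ on $\sigma\le-1$ in the state $\Phi$.

For statement 4, Proposition 4 for $\mathcal F$ and $\mathcal F'$ prevents loss of probability at $\sigma=\mp\infty$. Lemma 1(b) prevents loss at large $\phi$. The elliptic equation $(Q_\zeta+Q_\zeta^\dagger)\Psi=0$ gives uniform local $H^1$ bounds. Rellich's theorem then supplies a norm-convergent subsequence, and its limit solves the equations at $\zeta=0$. Applying this to an orthonormal basis of $\mathcal B^r$ gives the dimension bound. ∎

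**Corollary.** *Suppose that all $n=N+1\ge2$ charges are positive, and let $\mathcal F$ have any length. Then $\mathcal B=0$. Exactly $\dim E_\infty^{r,0}$ vacua of $R$-charge $r$ escape to $\sigma=-\infty$, and exactly $\dim E_\infty^{r-N,N}$ escape to $\sigma=+\infty$.*

*Proof.* Line bundles on the weighted projective space $X$ have cohomology only in degrees $0$ and $N$. So the spectral sequence $E_1^{p,q}=H^q(X,\mathcal F^p)$ has two rows.

We have $A^p=H^0(X,\mathcal F^p)$, and all weights are at least $n$. The map $j$ is the edge map, so $F^r_{-1}=E_\infty^{r,0}$. By Serre duality, the transpose of $j'$ is the other edge map $\mathbb H^r\to E_2^{r-N,N}$, whose image is $E_\infty^{r-N,N}$. The two dimensions add up to $\dim\mathbb H^r$, so $\mathcal B=0$. ∎

For unit charges this is the proposal of [4], with its assumptions removed. Theorem 2 also gives the wavefunctions, with error $O(\zeta^{1/2})$.

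### 3.6 Two Examples

**(i) A plane curve.** Take $\mathcal F=[\mathcal O(-d)\to\mathcal O]$ on $\mathbb P^2$, describing a smooth curve of degree $d\ge3$. Then $A=\mathbb C$ has weight $3$. The space $A'$ consists of polynomials of degree $d-3$ and has weight $d$.

The single vacuum of $R$-charge zero runs to $\sigma=-\infty$, with $2\zeta|\sigma|$ following a Gamma law of shape $4$. The $(d-1)(d-2)/2$ vacua of $R$-charge one run to $\sigma=+\infty$, with shape $d+1$. The directions agree with those predicted in [4]. The limiting shape on the positive side records the degree of the curve.

**(ii) Charges of both signs.** Take fields $x,y$ of charges $1,-1$, a Fermi multiplet with $E=(xy)^d$, and Wilson charge $k\ge0$. Then $\mathcal F=[\mathcal O(k)\to\mathcal O(k)]$, in degrees $-1$ and $0$, and (C) holds.

The Higgs branch is $X=\mathbb C$, with coordinate $\varphi=xy$, and $\mathbb H^0=\mathbb C[\varphi]/(\varphi^d)$. The same is true for $\zeta<0$. There are thus $d$ vacua on each side of the wall, and the Witten index does not jump.

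Here $A'=0$. The degree-zero cocycles of $A$ are spanned by

$$
x^{k-b}\,\bar\partial y^{-b},\qquad1\le b\le\min(d,k),\qquad\nu=k-2b+1 .
$$

Applying $\bar\partial+f$ to the principal value $\varphi^{-b}$ shows that $j$ sends this cocycle to $\pm\varphi^{d-b}$. Hence exactly

$$
\min\big(d,\ k,\ \lfloor k/2\rfloor+1\big)
$$

vacua escape as $\zeta\to0^+$, all towards $\sigma=-\infty$. The rest remain bound.

For $d=k=4$ the weights are $3,1,-1,-3$. Two vacua escape with Gamma laws of shapes $4$ and $2$, one escapes logarithmically, and one survives at the wall. All four come from matter ground states at $\sigma<0$. Counting those ground states without their weights would therefore overcount the runaway vacua.

## 4 Concluding Remarks

The fate of a vacuum at a $U(1)$ wall is decided by finite-dimensional linear algebra: the complex $A$, its weight filtration and its map to hypercohomology, together with their duals. For positive charges the cutoff $\nu\ge-1$ is automatic, and only the two rows of the spectral sequence are visible in the count. For mixed charges the cutoff separates runaway states from threshold states.

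Two questions remain. Theorem 2 gives only a lower bound on the number of vacua exactly at $\zeta=0$. There may be further threshold states that do not continue to $\zeta>0$, and index computations are delicate in such gapless theories [15]. We have also excluded neutral chiral fields and gauge groups of higher rank, where the wall carries a mixed Higgs–Coulomb branch. In that setting we expect $A$ to be replaced by local cohomology along an unstable stratum, but we have not proved this.
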